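\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf Coverage of Survey-Weighted Pseudo-Posteriors\\ Without a Central Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Public-use files from multistage surveys supply weights, strata and cluster labels, but say little about how the clusters were drawn. Interval estimates, including those from the sandwich-adjusted pseudo-posterior, are therefore computed as though clusters had been drawn with replacement. Existing justifications of this practice rest on a central limit theorem for the design. We show that the deciding property is instead log-concavity of the generating polynomial of the first sampling stage. For every such design, with arbitrary dependence inside clusters, we prove a finite-sample inequality. The error of a $d$-dimensional weighted total falls in any symmetric convex set with at least the probability given by the with-replacement Gaussian approximation, up to $O\{(d^7/n)^{1/10}\}$ for $n$ clusters with bounded contributions. This holds even when the total is not asymptotically normal. It follows that adjusted credible intervals, ellipsoids and simultaneous boxes attain at least nominal coverage asymptotically, for possibly misspecified models whose dimension may grow polynomially in $n$. Conversely, a family of designs that is closed under rescaling of its size measures has this coverage property only if it is log-concave. The class contains conditional Poisson, Sampford, Pareto, pivotal and Chromy sampling, as well as designs with nested quotas, for which the central limit theorem fails.
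\end{abstract}

\section{Introduction}\label{sec:intro}
An analyst who fits a Bayesian model to survey data wants credible sets that cover their target at the stated rate under repeated sampling. The analyst chooses the model. A statistical agency chooses the design and releases only a summary of it. A useful coverage guarantee must therefore hold at once for all the designs that could lie behind that summary.

This section reviews the standard adjustment for the design and the theory that supports it. We then describe a guarantee of the required kind, together with a matching necessary condition.

\subsection{Informative Multistage Designs}
A household survey typically divides the population into primary sampling units (PSUs), groups the PSUs into strata, and draws a few PSUs from each stratum with unequal probabilities and without replacement. Households and persons are then subsampled inside the selected PSUs. Selection may be related to the outcome at every stage. Weighting by inverse inclusion probabilities removes the resulting bias. The sampling distribution of a weighted estimator, however, depends on the joint law of the selections, which the weights do not determine.

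\subsection{Variance Estimation for Survey-Weighted Estimators}
Linearization and replication methods usually treat the sampled PSUs of a stratum as independent draws \citep{krewski,binder}. The resulting variance estimator is biased upward exactly when the design is more efficient than sampling with replacement \citep{durbin}. \citet{gabler} gave sufficient conditions for this efficiency. It is known to hold for Sampford sampling, conditional Poisson sampling \citep{qualite} and pivotal sampling \citep{chauvetruiz}.

A conservative variance does not by itself give a conservative interval. \citet{chen} constructs designs that share all first- and second-order inclusion probabilities with simple random sampling, yet have a centered exponential limit. Under that limit a nominal 99\% interval based on the exact variance covers 97.2\% of the time.

\subsection{Bayesian Models for Survey Data}
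The pseudo-posterior raises each likelihood contribution to the power of its sampling weight \citep{savitskytoth}. It is consistent under broad conditions, but its spread does not reflect the design. \citet{ws} proposed to correct the spread by an affine transformation of the MCMC draws, using a sandwich matrix estimated from half-samples of PSUs. \citet{ribatet} had used a related adjustment for composite likelihoods.

\citet{ws} derive a linear expansion of the weighted estimator and a Gaussian approximation to the pseudo-posterior. Their evidence for coverage comes from simulation, because they obtain no limit law for the weighted score. Recent work applies the adjustment to hierarchical models \citep{lee} and develops calibrated bootstrap posteriors \citep{morikawa}.

\subsection{Limit Theory for Sampling Designs}
Central limit theorems have mostly been proved one design at a time \citep{hajek,berger,chauvetvallee,chauvet}. General theories of weighted empirical processes, including Bernstein--von Mises theorems, take a central limit theorem for the design as a hypothesis when they identify limit laws \citep{boistard,hanwellner}.

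The broadest result we know is that of \citet{sinai}, who prove asymptotic normality of $M$-estimators under strongly Rayleigh designs. They work in fixed dimension with a single stage of sampling and inclusion probabilities bounded away from zero, and their variance estimators use joint inclusion probabilities.

\subsection{Coverage Without Normality}
We do not attempt to prove normality. Instead we bound coverage directly, for every design whose generating polynomial is log-concave. This class strictly contains the strongly Rayleigh designs. Theorem~\ref{thm:comparison} is a finite-sample comparison with the with-replacement Gaussian law, uniform over the class and over symmetric convex sets. Theorem~\ref{thm:coverage} turns it into a coverage guarantee for the adjusted pseudo-posterior in growing dimension. Theorem~\ref{thm:necessity} shows that log-concavity is also necessary.

The proof of Theorem~\ref{thm:comparison} thins the sample slightly and adds a small, specially chosen noise to the weighted total. We show that the resulting density is almost as strongly log-concave as the Gaussian on a large ball. The Gaussian correlation inequality then gives the coverage bound.

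Several ingredients are due to others. The link between log-concavity and covariance bounds under all tilts appears in \citet{anari22}. The discrete Bochner identity that we use goes back to \citet{boudou} and \citet{kondratiev}, and \citet{chenwang} use it to prove Poincar\'e and Brascamp--Lieb inequalities for this class of measures. Differentiating a marginal twice and applying such an inequality is the method of \citet{brascamp}. The correlation inequality is due to \citet{royen}, and its extension to centered, non-symmetric sets is due to \citet{nakamura}. In rerandomized experiments, \citet{li} obtain conservative intervals from a non-normal limit, which there is an explicit truncation of a Gaussian vector.

\section{Motivating Multistage Designs}\label{sec:designs}
A design is the law of a random subset $S$ of a frame $U=\{1,\ldots,N\}$. Write $\delta_i=\one\{i\in S\}$ and $\pi_i=\E\delta_i>0$. The generating polynomial of the design is
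\[
g(z)=\E\prod_{i\in S}z_i .
\]
We call the design \emph{log-concave} if $\log g$ is concave on $(0,\infty)^N$. A \emph{tilt} of the design multiplies the probability of each sample $S$ by $\prod_{i\in S}\lambda_i$, with all $\lambda_i>0$, and renormalizes. Tilting rescales the size measures of the units, and is a standard way to reach prescribed inclusion probabilities. Tilts of log-concave designs are log-concave. So are unions of independent log-concave samples from disjoint frames.

The class includes the following designs.
\begin{itemize}
\item \emph{Strongly Rayleigh designs of fixed size}, for which $g$ has no zero with all coordinates in the open upper half-plane. These are log-concave \citep{brandenhuh}. Examples are simple random, conditional Poisson, Sampford and Pareto sampling \citep{brandenjonasson}.
\item \emph{Pivotal sampling on a sorted frame}, which is the same design as Chromy's sequential method \citep{chauvet}. Log-concavity follows by induction on the number of duels. Suppose that units $i$ and $j$ meet first, and let $g_1(y)$ be the polynomial of the remaining rounds as a function of the survivor's variable $y$. For some $p\in[0,1]$ and $l=pz_i+(1-p)z_j$, the polynomial $g$ equals $g_1(l)$ if the duel eliminates a unit and $l\,g_1(z_iz_j/l)$ if it selects one. Here $g_1$ is increasing, and $z_iz_j/l$ is concave.
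\item \emph{Nested quota designs.} Condition a conditional Poisson sample on lower and upper bounds for the sample counts in a family of domains, any two of which are nested or disjoint. The feasible samples are the bases of a matroid \citep{murota}, so the design is log-concave \citep{anari21}.
\item \emph{Sampling with replacement}, with each pair (draw, unit) regarded as a separate unit.
\end{itemize}

We impose log-concavity on the first stage only. The model we have in mind is the National Survey on Drug Use and Health, which motivated \citet{ws}: many strata, few PSUs in each, sorted frames, and strongly dependent selection of households and persons. Our results allow any subsampling inside the PSUs, including systematic sampling and the selection of one person per household.

\section{Coverage of the Adjusted Pseudo-Posterior}\label{sec:main}

\subsection{The Pseudo-Posterior Framework}
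Consider a sequence of populations indexed by $\nu$, an index we usually suppress. The PSUs $i\in U$ are partitioned into strata $U_h$. The first stage selects a set $S_h$ of $n_h$ PSUs from $U_h$, and $n=\sum_hn_h\to\infty$. The population has $M$ final units, with data $X_{ik}$ and overall inclusion probabilities $\pi_{ik}>0$. Let $s_i$ be the subsample that is observed if PSU $i$ is selected.

For a log-likelihood $\ell_\theta$ with $\theta\in\Theta\subset\R^d$, define
\[
L_i(\theta)=\frac nM\sum_{k\in s_i}\frac{\ell_\theta(X_{ik})}{\pi_{ik}},\qquad
\Lambda(\theta)=\sum_{i\in U}\delta_iL_i(\theta),\qquad
m(\theta)=\frac1n\E\Lambda(\theta).
\]
The target $\theta_\nu$ is the maximizer of $m$. If the population values are fixed, $\theta_\nu$ is the census maximum likelihood estimate. If they are generated after the frame and design are fixed, $\theta_\nu$ is the true or pseudo-true model parameter given the frame.

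For a prior density $p$, the pseudo-posterior is proportional to $\exp\{\kappa\Lambda(\theta)\}p(\theta)$. The factor $\kappa>0$ records how the weights are normalized, and may depend on the sample. The default choice makes the weights sum to the number of respondents. It satisfies $\E\kappa^{-1}\le1$ when every sampled PSU has a respondent.

Let $\bar\theta$ be the pseudo-posterior mean, and let $\bar u_h$ be the average of $\nabla L_i(\bar\theta)$ over $S_h$. Put
\begin{equation}\label{eq:J}
\hat H=-\frac1n\nabla^2\Lambda(\bar\theta),\qquad
\hat J=\frac1n\sum_h\frac{n_h}{n_h-1}\sum_{i\in S_h}\{\nabla L_i(\bar\theta)-\bar u_h\}^{\otimes2},\qquad
\hat\Omega=\hat H^{-1}\hat J\hat H^{-1},
\end{equation}
where $v^{\otimes2}=vv'$. The adjustment of \citet{ws} maps a pseudo-posterior draw $\theta$ to
\begin{equation}\label{eq:adjust}
\theta^a=\bar\theta+R_1'(R_2')^{-1}(\theta-\bar\theta),\qquad
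R_1'R_1=\hat\Omega/n,\qquad R_2'R_2=(\kappa n\hat H)^{-1}.
\end{equation}
We write $\Pi^a$ for the law of $\theta^a$ given the sample. The population counterparts of these quantities are
\[
V_i=\frac1{\sqrt n}\Big\{\nabla L_i(\theta_\nu)-\frac1{n_h}\sum_{j\in U_h}\pi_j\E\nabla L_j(\theta_\nu)\Big\}\quad(i\in U_h),\qquad
\Sigma=\sum_{i\in U}\pi_i\E V_i^{\otimes2},
\]
and $H=-\nabla^2m(\theta_\nu)$. The matrix $\Sigma$ is the covariance that the normalized score would have if PSUs were drawn with replacement.

\subsection{Review of Gaussian Inequalities}\label{sec:gauss}
Let $\gamma_\Sigma$ denote the law $\mathcal N(0,\Sigma)$, with $\gamma=\gamma_I$. Let $\mathcal K$ be the class of closed convex sets $K\subset\R^d$ with $K=-K$. We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The order $\preceq$ is the positive semidefinite order. We need three known facts.
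\begin{description}
\item[(G1)] If $K_1,K_2\in\mathcal K$, then $\gamma(K_1\cap K_2)\ge\gamma(K_1)\gamma(K_2)$ \citep{royen}. Integrating over level sets gives $\int f_1f_2\,d\gamma\ge\int f_1\,d\gamma\int f_2\,d\gamma$ for even log-concave functions $f_1,f_2\ge0$.
\item[(G2)] For convex $K$, let $K^{-t}=\{x: x+y\in K\text{ whenever }|y|\le t\}$. Then $\gamma(K\setminus K^{-t})\le Cd^{1/4}t$ for an absolute constant $C$ \citep{ball,bentkus}.
\item[(G3)] If the eigenvalues of $\Sigma_1$ and $\Sigma_2$ lie in a fixed compact subset of $(0,\infty)$, then the total variation distance between $\mathcal N(a,\Sigma_1)$ and $\mathcal N(0,\Sigma_2)$ is $O(|a|+\sqrt d\,\|\Sigma_1-\Sigma_2\|)$. This follows from Pinsker's inequality.
\end{description}

\subsection{Main Results}
The first theorem concerns weighted totals and needs no model. The other two use the following conditions, in which $c,C>0$ do not depend on $\nu$ and $d$ may.

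\begin{description}
\item[(A1)] (Log-concave First Stage) Strata are sampled independently, each by a log-concave design of fixed size $n_h\ge2$.
\item[(A2)] (Later Stages) The random functions $L_i$ are independent of one another and of $(\delta_i)_{i\in U}$.
\item[(A3)] (Smoothness and Moments) $\Theta$ is compact and convex, with diameter at most $C\sqrt d$. The function $m$ is finite, each $L_i$ is three times continuously differentiable, and
\[
\sup_{\theta\in\Theta}\|\nabla^kL_i(\theta)\|\le d^{k/2}F_i\quad(k=1,2,3),\qquad\text{where}\quad\frac1n\sum_i\pi_i\E F_i^4\le C .
\]
\item[(A4)] (Identification) $\Theta$ contains the ball of radius $c$ about $\theta_\nu$, and $m(\theta_\nu)-m(\theta)\ge c\min\{|\theta-\theta_\nu|^2,1\}$ on $\Theta$. The eigenvalues of $H$ and $\Sigma$ lie in $[c,C]$.
\item[(A5)] (Prior and Normalization) $\log p$ is $C\sqrt d$-Lipschitz on $\Theta$, and $1/\kappa=O_P(1)$.
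\item[(A6)] (Dimension) $d^{10}/n\to0$.
\end{description}

Condition (A2) is the usual requirement that subsampling be carried out separately in each PSU. It places no restriction on dependence inside a PSU. The powers of $d$ in (A3) are those of a generalized linear model with covariates of size $\sqrt d$. The likelihood need not be correctly specified or concave.

Apart from (A1), the conditions involve the first stage only through the $\pi_i$ and the normalization $\kappa$. There is no lower bound on the $\pi_i$ and no restriction on the sampling fraction. Joint inclusion probabilities may be zero, and the true design variance may be degenerate.

\begin{theorem}[Gaussian Comparison for Log-concave Designs]\label{thm:comparison}
Let $S$ have a log-concave design with $|S|\le n$. Let $V_1,\ldots,V_N$ be any independent random vectors in $\R^d$, independent of $S$, and let $\Sigma$ be any positive definite matrix with $\sum_i\pi_i\E V_i^{\otimes2}\preceq\Sigma$. Put $T=\sum_i\delta_iV_i-\sum_i\pi_i\E V_i$ and, for $b\ge1$,
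\[
\tau(b)=\sum_i\pi_i\E\Big[|\Sigma^{-1/2}V_i|^2\,\one\big\{|\Sigma^{-1/2}V_i|>b\sqrt{d/n}\big\}\Big].
\]
There is an absolute constant $C$ such that, for all $b\ge1$ and all $K\in\mathcal K$,
\begin{equation}\label{eq:main}
\Prob(T\in K)\ \ge\ \gamma_\Sigma(K)-C\Big(\frac{b^4d^7}{n}\Big)^{1/10}-C\big\{\sqrt d\,\tau(b)\big\}^{1/3}.
\end{equation}
\end{theorem}

If $|\Sigma^{-1/2}V_i|\le b\sqrt{d/n}$ with $b$ bounded, the error vanishes when $d=o(n^{1/7})$. In fixed dimension, uniform integrability of the squared standardized contributions is enough. The matrix $\Sigma$ cannot be reduced, since sampling with replacement gives equality in the limit when $\sum_i\pi_i\E V_i=0$. There is no matching upper bound, because $T$ need not be close to any Gaussian law (Section~\ref{sec:quota}).

\begin{theorem}[Coverage of the Adjusted Pseudo-Posterior]\label{thm:coverage}
Suppose that (A1)--(A6) hold. There are nonrandom matrices $\Omega\succeq H^{-1}\Sigma H^{-1}$ such that $\|\hat\Omega-\Omega\|=o_P(d^{-1/2})$ and the following statements hold.
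\begin{enumerate}
\item[(a)] Under $\Pi^a$, the total variation distance from the law of $\sqrt n(\theta^a-\bar\theta)$ to $\gamma_\Omega$ tends to zero in probability.
\item[(b)] Uniformly in $K\in\mathcal K$,
\[
\Prob(\theta_\nu-\bar\theta\in K)\ \ge\ \Pi^a(\theta^a-\bar\theta\in K)-o_P(1).
\]
\item[(c)] Let $\hat{\mathsf n}$ be a seminorm that lies within a factor $1+o_P(d^{-1/2})$ of a nonrandom, nonzero seminorm. Let $\hat q$ be the $(1-\alpha)$-quantile of $\hat{\mathsf n}(\theta^a-\bar\theta)$ under $\Pi^a$. Then
\[
\liminf_\nu\ \Prob\{\hat{\mathsf n}(\theta_\nu-\bar\theta)\le\hat q\}\ \ge\ 1-\alpha .
\]
The same bound holds for the equal-tailed credible interval of any nonrandom linear function of $\theta$.
\end{enumerate}
\end{theorem}

Taking $\hat{\mathsf n}(x)=(x'\hat\Omega^{-1}x)^{1/2}$ gives credible ellipsoids. Taking $\hat{\mathsf n}(x)=\max_j|x_j|/\hat\Omega_{jj}^{1/2}$ gives simultaneous intervals for all $d$ parameters.

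\begin{theorem}[Necessity of Log-concavity]\label{thm:necessity}
Let $\mathcal D$ be a family of designs, each of fixed size at least two, that is closed under tilting. Fix $\alpha\in(0,1)$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every design in $\mathcal D$ is log-concave.
\item[(ii)] Every design in $\mathcal D$ is at least as efficient as sampling with replacement. That is, $\Var(\sum_i\delta_ia_i)\le\sum_i\pi_ia_i^2$ whenever $\sum_i\pi_ia_i=0$.
\item[(iii)] Whenever strata are sampled independently by designs in $\mathcal D$ and (A2)--(A6) hold, the adjusted equal-tailed $1-\alpha$ intervals for linear functions of $\theta$ have asymptotic coverage at least $1-\alpha$.
\end{enumerate}
\end{theorem}

For one design, a variance bound does not imply coverage, as the example of \citet{chen} shows. Theorem~\ref{thm:necessity} says that a variance bound which survives tilting does imply it, and that nothing weaker suffices for such a family. All proofs are in the Appendix.

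\section{Post-processing in Practice}\label{sec:practice}
Equations~\eqref{eq:J} and~\eqref{eq:adjust} use only weights, strata and PSU labels. The analyst does not need to know which log-concave design was used. Since a union of independent log-concave samples is log-concave, the declared strata may also be unions of the true ones. This covers designs with one PSU per stratum that are analyzed with strata collapsed in advance.

Suppose that every $n_h$ is even. Draw half of the PSUs in each stratum without replacement and double their weights. Given the sample, the resulting score total has covariance exactly $n\hat J$. Thus $\hat J$ is the quantity estimated by the half-sample replicates of \citet{ws}, apart from their renormalization of the replicate weights. Theorem~\ref{thm:coverage} remains true for any replicate estimator within $o_P(d^{-1/2})$ of $\hat J$ in operator norm.

Agencies often randomize the order of the frame, or the starting point, before applying a sequential method. The result is a mixture of log-concave designs with common $\pi_i$, and it need not be log-concave. Inequality~\eqref{eq:main} still holds, by averaging over the components. With the default $\kappa$, the coverage bounds in Theorem~\ref{thm:coverage}(c) hold as well. Indeed, a sequence of mixtures that violated them would contain a sequence of components that did so. Random-order pivotal sampling and randomized Chromy sampling are therefore covered.

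\section{Examples}\label{sec:examples}
Both examples use the working model $\ell_\theta(y)=-(y-\theta)^2/2$, with each unit its own PSU. The coverage figures are computed from limit laws.

\subsection{A Quota Design With a Non-normal Limit}\label{sec:quota}
Split the frame into two equal domains, and let $y$ indicate the first. Take $n$ even and $n/N\to0$. Draw a simple random sample conditioned to contain at least $n/2$ units from the first domain, and weight by the exact inclusion probabilities. This is a nested quota design. The central limit theorem for the hypergeometric law, followed by conditioning, gives
\[
2\sqrt n\,(\bar\theta-\tfrac12)\ \rightsquigarrow\ |Z|-\sqrt{2/\pi},\qquad Z\sim\mathcal N(0,1),
\]
while $\hat\Omega\to1/4$. The limit is skewed, so no result based on asymptotic normality applies. The adjusted 90\% interval has limiting coverage $0.985$, in agreement with Theorem~\ref{thm:coverage}.

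Replacing $\hat\Omega$ by the true design variance would not be safe here. The resulting 99\% normal interval has limiting coverage $0.981$.

\subsection{A Design Outside the Class}
Let every stratum have four units with $y=(1,-1,1,-1)$, and let the number of strata grow. Sample two units from each stratum. With probability one half use a simple random sample, and otherwise choose $\{1,3\}$ or $\{2,4\}$ at random.

All $\pi_i$ equal $1/2$, all joint inclusion probabilities are positive, and only $O(N)$ pairs of units are dependent. The design thus meets the design conditions of \citet{ws}. Within a stratum, however, the sample sum has variance $8/3$, and its with-replacement variance estimator has mean $4/3$. By~\eqref{eq:under} below, the adjusted 90\% interval has limiting coverage $0.755$. Some condition on the first stage beyond theirs is therefore needed.

\section{Discussion}
Treating PSUs as independent draws gives valid symmetric credible sets under every log-concave first stage. Among families of designs closed under tilting, this is exactly the range of validity. The conclusion is not specific to Bayesian analysis: the proof of Theorem~\ref{thm:coverage} gives the same guarantee for Wald sets built from the weighted maximum likelihood estimator and $\hat\Omega$. The designer can verify (A1) once, for the sampling algorithm, and every later analysis that meets (A2)--(A6) inherits the guarantee.

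The results have limits. They give lower bounds on coverage, and efficient designs can lead to intervals that are wider than necessary. They do not address one-sided bounds or nonresponse. Systematic sampling at the first stage is not log-concave in general. We do not know whether Brewer's method, which \citet{ws} use in their simulations, is log-concave for samples of more than two units. Finally, we do not expect the exponents in~\eqref{eq:main} or (A6) to be sharp. Models with one random effect for each sampled PSU lie beyond (A6), unless those effects are integrated out.

\appendix
\section{Proofs}

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:moments}
Let the design be log-concave. Let $V_i$ be independent random vectors and $X_i$ independent real random variables, each family independent of $S$. Then
\[
\text{(a)}\quad\Cov\Big(\sum_i\delta_iV_i\Big)\preceq\sum_i\pi_i\E V_i^{\otimes2},\qquad
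\text{(b)}\quad\log\E\exp\Big(\sum_i\delta_iX_i\Big)\le\sum_i\pi_i(\E e^{X_i}-1).
\]
\end{lemma}

\begin{proof}
Direct differentiation gives $\nabla\log g(\one)=\pi$ and
\begin{equation}\label{eq:hess}
\nabla^2\log g(\one)=\Cov(\delta)-\diag(\pi).
\end{equation}
Hence $\Cov(\delta)\preceq\diag(\pi)$. Conditioning on $S$,
\[
\Var\Big(\sum_i\delta_iu'V_i\Big)=\Var\Big(\sum_i\delta_i\E u'V_i\Big)+\sum_i\pi_i\Var(u'V_i)\le\sum_i\pi_i\E(u'V_i)^2 .
\]
The left side of (b) is $\log g(\E e^{X_1},\ldots,\E e^{X_N})$, and the right side is the tangent plane of $\log g$ at $\one$.
\end{proof}

For a random vector $X$ in $\R^d$, define $\Delta(X)=\sup_{K\in\mathcal K}\{\gamma(K)-\Prob(X\in K)\}$.

\begin{lemma}\label{lem:perturb}
For all $t>0$,
\[
\Delta(X')\le\Delta(X)+Cd^{1/4}t+\Prob(|X-X'|>t).
\]
Consequently $\Delta(X')\le\Delta(X)+C(\sqrt d\,\E|X-X'|^2)^{1/3}$.
\end{lemma}

\begin{proof}
If $K\in\mathcal K$, then $K^{-t}\in\mathcal K$. If $X\in K^{-t}$ and $|X-X'|\le t$, then $X'\in K$. The first claim now follows from (G2). For the second, use Markov's inequality with $t^3=d^{-1/4}\E|X-X'|^2$.
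\end{proof}

The next lemma is a functional form of the inequality of \citet{nakamura}. For completeness we derive it from (G1) by a doubling argument, a device that they also use.

\begin{lemma}\label{lem:peak}
If $\E X=0$ and $X$ has a log-concave density $f$ with respect to $\gamma$, then $\Delta(X)\le0$.
\end{lemma}

\begin{proof}
Take $K\in\mathcal K$ with $\gamma(K)>0$, and put $k=\one_K/\gamma(K)$. Define
\[
f^{(1)}(x)=\int f\Big(\frac{x+y}{\sqrt2}\Big)f\Big(\frac{x-y}{\sqrt2}\Big)\gamma(dy).
\]
This is the $\gamma$-density of the normalized sum of two independent copies of $X$, and it is log-concave by Pr\'ekopa's theorem. Define $k^{(1)}$ in the same way.

For each $x$, both integrands are even and log-concave in $y$. Rotation invariance of $\gamma\otimes\gamma$, followed by (G1) in the variable $y$, gives
\[
\Big(\int fk\,d\gamma\Big)^2\ge\int f^{(1)}k^{(1)}\,d\gamma .
\]
Iterating, $(\int fk\,d\gamma)^{2^j}\ge\int f^{(j)}k^{(j)}\,d\gamma$.

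The laws $f^{(j)}\gamma$ and $k^{(j)}\gamma$ are those of normalized sums of $2^j$ independent copies of centered vectors with bounded densities and finite covariances. By the local limit theorem \citep[Theorem 19.1]{bhattacharya}, their Lebesgue densities converge uniformly to nondegenerate Gaussian densities. So $\int f^{(j)}k^{(j)}\,d\gamma$ stays bounded away from zero. Taking $2^j$-th roots gives $\int fk\,d\gamma\ge1$, which is the claim.
\end{proof}

Now let $\mu$ be the law of a random set $A\subset U$, and suppose that its support is closed under taking subsets. For $A$ in the support, put
\[
r_i(A)=\frac{\mu(A\cup\{i\})}{\mu(A)},\qquad
r_{ij}(A)=\frac{\mu(A\cup\{i,j\})}{\mu(A)},\qquad
B_{ij}(A)=r_ir_j-r_{ij}.
\]
By convention $r_i=0$ if $i\in A$, and $r_{ij}=0$ if $i=j$ or if $i$ or $j$ is in $A$. For a function $\psi$, write $\psi_i(A)=\psi(A\cup\{i\})-\psi(A)$. For every function $F$,
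\begin{equation}\label{eq:balance}
\E[\one\{i\in A\}F(A\setminus\{i\})]=\E[r_i(A)F(A)].
\end{equation}

\begin{lemma}\label{lem:bochner}
For every $\psi$ there is a function $\varphi$ such that
\[
\Var(\psi)\le\E\Big[2\sum_ir_i\psi_i\varphi_i-\sum_ir_i\varphi_i^2-\sum_{i,j}B_{ij}\varphi_i\varphi_j\Big].
\]
\end{lemma}

\begin{proof}
Define $\mathcal L\varphi=D_--D_+$, where $D_-(A)=\sum_{i\in A}\varphi_i(A\setminus\{i\})$ and $D_+=\sum_ir_i\varphi_i$. By~\eqref{eq:balance}, $\E[\psi\mathcal L\varphi]=\E\sum_ir_i\psi_i\varphi_i$. Thus $\mathcal L$ is self-adjoint. Its kernel consists of the constants, because every set in the support is connected to the empty set. We can therefore solve $\mathcal L\varphi=\psi-\E\psi$.

Let $\varphi_{ij}=\varphi_{ji}$ denote second differences. Applying~\eqref{eq:balance} once or twice gives
\begin{align*}
\E D_-^2&=\E\sum_ir_i\varphi_i^2+\E\sum_{i,j}r_{ij}(\varphi_i+\varphi_{ij})(\varphi_j+\varphi_{ij}),\\
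\E D_-D_+&=\E\sum_{i,j}r_{ij}\varphi_i(\varphi_j+\varphi_{ij}),\qquad
\E D_+^2=\E\sum_{i,j}r_ir_j\varphi_i\varphi_j .
\end{align*}
The terms linear in $\varphi_{ij}$ cancel by symmetry, leaving
\[
\E(\mathcal L\varphi)^2=\E\Big[\sum_ir_i\varphi_i^2+\sum_{i,j}B_{ij}\varphi_i\varphi_j+\sum_{i,j}r_{ij}\varphi_{ij}^2\Big].
\]
Since $\Var(\psi)=2\E[\psi\mathcal L\varphi]-\E(\mathcal L\varphi)^2$ and $r_{ij}\ge0$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison} (Gaussian Comparison for Log-concave Designs)}
In this proof, $C$ denotes absolute constants.

\paragraph{Step 1: reductions.}
A linear change of variables gives $\Sigma=I$, so we must bound $\Delta(T)$. Put $\rho=b\sqrt{d/n}$. By Lemma~\ref{lem:moments}(a), replacing $V_i$ by $V_i\one\{|V_i|\le\rho\}$ changes $T$ by a vector of mean square at most $\tau(b)$. By Lemma~\ref{lem:perturb} this accounts for the last term in~\eqref{eq:main}. We may thus assume $|V_i|\le\rho$.

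Conditional expectations on finite $\sigma$-fields approximate each $V_i$ in $L^2$ and preserve our hypotheses. By the same two lemmas, we may assume that $V_i$ takes finitely many values. Now regard each pair $(i,v)$ as a unit, selected when $\delta_i=1$ and $V_i=v$. The new generating polynomial is obtained from $g$ by the linear substitution $z_i=\sum_v\Prob(V_i=v)z_{iv}$, so it is log-concave. We may therefore assume that $V_i=v_i$ is nonrandom, with
\[
|v_i|\le\rho,\qquad\sum_i\pi_iv_i^{\otimes2}\preceq I .
\]

Set $\eta=(b^4d^7/n)^{1/10}$. We may assume that $\eta$ is smaller than a suitable absolute constant. Put $s=\eta^3d^{-3/2}$ and $R=s/\rho$. Since $n\rho^4=\eta^{10}d^{-5}$ and $\rho^2\le\eta^{10}d^{-6}$, we have
\begin{equation}\label{eq:scales}
\frac{n\rho^4}{s^3}=\frac\eta{\sqrt d},\qquad
\max\Big\{\frac{\rho^2}{s^2},\sqrt s\Big\}\le\frac\eta{\sqrt d},\qquad
R\ge\frac{d^{3/2}}{\eta^2}.
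\end{equation}

\paragraph{Step 2: thinning.}
Delete each unit of $S$ independently with probability $s$. Let $A$ be the remaining set and $\mu$ its law. Its generating polynomial $g\{s\one+(1-s)z\}$ is log-concave. Moreover $\mu(A)=(1-s)^{|A|}\partial^Ag(s\one)$, so the support of $\mu$ is closed under taking subsets. We claim that at every $A$ in the support,
\begin{equation}\label{eq:B}
0\preceq B\preceq s^{-1}\diag(r),\qquad\sum_ir_i\le n/s .
\end{equation}

Because $g$ is affine in each variable, $\partial_ig$ is the limit of $g/z_i$ as $z_i\to\infty$. By induction $h=\partial^Ag$ is log-concave, and so $B=-(1-s)^2\nabla^2\log h(s\one)\succeq0$.

Next, $h(sz)/h(s\one)$ is the generating polynomial of a random set of size at most $n$. With $a=s/(1-s)$, that set has inclusion probabilities $ar_i$ and covariance matrix $a\,\diag(r)-a^2B$. This matrix is positive semidefinite, and $a\sum_ir_i\le n$. These two facts give the rest of~\eqref{eq:B}.

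Put $t(A)=\sum_{i\in A}v_i-(1-s)\sum_i\pi_iv_i$. Lemma~\ref{lem:moments}(a) gives
\begin{equation}\label{eq:t}
\E t=0,\qquad\E|t|^2\le d,\qquad\E|T-t|^2\le sd .
\end{equation}
By Lemma~\ref{lem:moments}(b) and the inequality $e^z-1-z\le z^2$ for $|z|\le1$, each coordinate of $t$ satisfies $\E e^{\pm t_j}\le e$. Hence $\E|t|^4\le Cd^2$.

\paragraph{Step 3: smoothing.}
Let $f(y)=(R^2+|y|^2)^{1/2}$ and $W(y)=(R/s)\{f(y)-R\}$. Differentiation gives
\begin{equation}\label{eq:W}
0\le W\le\frac{|y|^2}{2s},\qquad|\nabla W|\le\frac1\rho,\qquad
\frac{R^3}{sf^3}I\preceq\nabla^2W\preceq\frac1sI,\qquad\|\nabla^3W\|\le\frac{6\rho}{s^2}.
\end{equation}
The bound on the gradient is the reason for using this $W$ in place of a quadratic.

Let $\zeta$ be independent of everything else, with density proportional to $e^{-W}$. Integrating the vector field $f(y)y$ by parts gives
\[
(R/s)\E|\zeta|^2\le(d+1)\E f(\zeta)\le(d+1)\{R+\E|\zeta|^2/(2R)\},
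\]
and therefore $\E|\zeta|^2\le4sd$.

Let $q$ be the density of $Y=t(A)+\zeta$. Steps 4--6 prove that
\begin{equation}\label{eq:goal}
-\nabla^2\log q(x)\succeq(1-C\eta/\sqrt d)\,I\qquad\text{whenever }|x|\le R .
\end{equation}
Fix such an $x$ and a unit vector $u$. Write $y=t(A)-x$ and $G=\nabla^2W(y)$, both functions of $A$. Let $\E_x$ and $\Var_x$ refer to the law $\mu_x\propto e^{-W(y)}\mu$. With $\psi=u'\nabla W(y)$, differentiating $q$ twice gives
\begin{equation}\label{eq:q}
-u'\nabla^2\log q(x)\,u=\E_x[u'Gu]-\Var_x(\psi).
\end{equation}

\paragraph{Step 4: curvature of $\mu_x$.}
Let $\tilde r_i$, $\tilde r_{ij}$ and $\tilde B$ be the analogues of $r_i$, $r_{ij}$ and $B$ for $\mu_x$. Then $\tilde r_i=w_ir_i$ and $\tilde r_{ij}=w_iw_jr_{ij}e^{-D_{ij}}$, where
\[
w_i=e^{W(y)-W(y+v_i)}\le e,\qquad
D_{ij}=\int_0^1\!\!\int_0^1v_i'\nabla^2W(y+av_i+a'v_j)v_j\,da\,da' .
\]
By~\eqref{eq:W}, $|D_{ij}|\le\rho^2/s\le1$. Also $1-e^{-D_{ij}}=v_i'Gv_j+E_{ij}$ with $|E_{ij}|\le C\rho^4/s^2$. Substituting $r_{ij}=r_ir_j-B_{ij}$ in the main term,
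\[
\tilde B_{ij}=w_iw_jB_{ij}+\tilde r_i\tilde r_j\,v_i'Gv_j-w_iw_jB_{ij}\,v_i'Gv_j+w_iw_jr_{ij}E_{ij}.
\]

Take any real numbers $\varphi_i$, and set $\xi=\sum_i\tilde r_i\varphi_iv_i$. We evaluate the quadratic form of each of the four terms at $(\varphi_i)$. The first is nonnegative by~\eqref{eq:B}, and the second equals $\xi'G\xi$.

For the third, apply the upper bound on $B$ in~\eqref{eq:B} to each coordinate of the vectors $w_i\varphi_iG^{1/2}v_i$:
\[
\sum_{i,j}w_iw_jB_{ij}\,v_i'Gv_j\,\varphi_i\varphi_j\le\frac1s\sum_ir_iw_i^2\varphi_i^2\,v_i'Gv_i\le\frac{e\rho^2}{s^2}\sum_i\tilde r_i\varphi_i^2 .
\]

For the fourth, note that $\sum_jr_{ij}(A)=r_i(A)\sum_jr_j(A\cup\{i\})\le r_in/s$. Using $2|\varphi_i\varphi_j|\le\varphi_i^2+\varphi_j^2$,
\[
\Big|\sum_{i,j}w_iw_jr_{ij}E_{ij}\varphi_i\varphi_j\Big|\le\frac{Cn\rho^4}{s^3}\sum_i\tilde r_i\varphi_i^2 .
\]

By~\eqref{eq:scales}, with $\chi=C\eta/\sqrt d\le1/2$, we conclude that at every $A$ in the support,
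\begin{equation}\label{eq:curv}
\sum_{i,j}\tilde B_{ij}\varphi_i\varphi_j\ \ge\ \xi'G\xi-\chi\sum_i\tilde r_i\varphi_i^2 .
\end{equation}

\paragraph{Step 5: the variance of $\psi$.}
By~\eqref{eq:W}, $\psi_i=u'Gv_i+\epsilon_i$ with $|\epsilon_i|\le3\rho^3/s^2$. Lemma~\ref{lem:bochner} for $\mu_x$, together with~\eqref{eq:curv}, gives
\[
\Var_x(\psi)\le\E_x\Big[2u'G\xi-\xi'G\xi+2\sum_i\tilde r_i\epsilon_i\varphi_i-(1-\chi)\sum_i\tilde r_i\varphi_i^2\Big].
\]
The inequality $2z'\xi-\xi'G\xi\le z'G^{-1}z$, with $z=Gu-u$, yields
\[
2u'G\xi-\xi'G\xi\le2u'\xi+u'Gu-2+u'G^{-1}u .
\]
Insert this bound, write $u'\xi=\sum_i\tilde r_i\varphi_iu'v_i$, and maximize over each $\varphi_i$. In~\eqref{eq:q} the terms $\E_x[u'Gu]$ then cancel. Using~\eqref{eq:balance} for $\mu_x$, we obtain
\begin{equation}\label{eq:key}
-u'\nabla^2\log q(x)\,u\ \ge\ 2-\E_x[u'G^{-1}u]-\frac1{1-\chi}\,\E_x\sum_{i\in A}(u'v_i+\epsilon_i^-)^2,
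\end{equation}
where $\epsilon_i^-=\epsilon_i(A\setminus\{i\})$.

\paragraph{Step 6: expectations under $\mu_x$.}
By~\eqref{eq:W}, $u'G^{-1}u\le s(1+|y|^2/R^2)^{3/2}$. This bound increases with $|y|$, whereas $e^{-W(y)}$ decreases with $|y|$. Its mean under $\mu_x$ is therefore at most its mean under $\mu$. Since $|x|\le R$ and $\E|t|^4\le Cd^2\le CR^4$, we get $\E_x[u'G^{-1}u]\le Cs$.

Next, Jensen's inequality, \eqref{eq:t} and~\eqref{eq:W} give
\[
\frac{d\mu_x}{d\mu}\le\frac1{\E e^{-W(y)}}\le\exp\Big(\frac{d+|x|^2}{2s}\Big)\le\exp\Big(\frac{R^2}{s}\Big)=\exp\Big(\frac s{\rho^2}\Big).
\]
Let $Q=\sum_{i\in A}(u'v_i)^2$ and $\lambda=\sqrt s/\rho^2$. Since $\lambda\rho^2\le1$, Lemma~\ref{lem:moments}(b) gives $\log\E e^{\lambda Q}\le\lambda(1+\lambda\rho^2)$. Hence
\[
\E_xQ\le\frac1\lambda\log\E_xe^{\lambda Q}\le\frac{s}{\lambda\rho^2}+1+\lambda\rho^2=1+2\sqrt s .
\]

Finally, $\sum_{i\in A}(\epsilon_i^-)^2\le9n\rho^6/s^4\le9\eta^2/d$ by~\eqref{eq:scales}. By Minkowski's inequality and~\eqref{eq:scales}, the last expectation in~\eqref{eq:key} is at most $1+C\eta/\sqrt d$. This proves~\eqref{eq:goal}.

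\paragraph{Step 7: conclusion.}
We have $\E Y=0$ and $\E|Y|^2\le Cd$. Let $Y^*$ have the law of $Y$ conditioned on $|Y|\le R$. By~\eqref{eq:scales},
\[
\Prob(|Y|>R)\le Cd/R^2\le C\eta,\qquad|\E Y^*|\le Cd/R\le C\eta d^{-1/4}.
\]
By~\eqref{eq:goal}, there is a $\sigma$ with $1\le\sigma^2\le1+C\eta/\sqrt d$ such that $(Y^*-\E Y^*)/\sigma$ has a log-concave density with respect to $\gamma$. Lemma~\ref{lem:peak} and (G3) give $\Delta(Y^*-\E Y^*)\le C\eta$.

Lemma~\ref{lem:perturb} then gives $\Delta(Y^*)\le C\eta$, and so $\Delta(Y)\le C\eta$. Since $\E|T-Y|^2\le5sd$, one more application of Lemma~\ref{lem:perturb} gives
\[
\Delta(T)\le C\eta+C(d^{3/2}s)^{1/3}\le C\eta. \tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:coverage} (Coverage of the Adjusted Pseudo-Posterior)}
Constants may now depend on those in (A3)--(A5). By (A6), $d\le n^{1/10}$ eventually. By (A1), the whole first-stage design is log-concave.

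Since $\nabla m(\theta_\nu)=0$ and the stratum sample sizes are fixed,
\[
T:=n^{-1/2}\nabla\Lambda(\theta_\nu)=\sum_i\delta_iV_i .
\]
Each stratum total $T_h=\sum_{i\in S_h}V_i$ has mean zero. By (A3), Jensen's inequality and Lemma~\ref{lem:moments}(a),
\begin{equation}\label{eq:fourth}
\sum_i\pi_i\E|V_i|^4\le Cd^2/n,\qquad\E|T|^2\le Cd,\qquad\frac1n\sum_i\delta_i(F_i+F_i^2)=O_P(1).
\end{equation}

\paragraph{Step 1: the weighted maximum likelihood estimator.}
Put $\hat H(\theta)=-\nabla^2\Lambda(\theta)/n$. Lemma~\ref{lem:moments}(a), applied to each entry, gives $\E\|\hat H(\theta_\nu)-H\|_F^2\le Cd^3/n$. With the bound on third derivatives,
\begin{equation}\label{eq:Hloc}
\|\hat H(\theta)-H\|\le O_P(d^{3/2})\,(n^{-1/2}+|\theta-\theta_\nu|)\quad\text{uniformly on }\Theta .
\end{equation}

Let $D_i(\theta)=L_i(\theta)-L_i(\theta_\nu)$, so that $|D_i|\le CdF_i$. We claim that
\begin{equation}\label{eq:ulln}
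\sup_{\theta\in\Theta}\frac1n\Big|\sum_i\{\delta_iD_i(\theta)-\pi_i\E D_i(\theta)\}\Big|=O_P(\omega),\qquad\omega=\Big(\frac{d^3\log n}{n}\Big)^{1/2}.
\end{equation}
Put $\lambda=\{\log n/(nd)\}^{1/2}$. The terms with $CdF_i>1/\lambda$ contribute at most $C\lambda d^2=C\omega$ in mean, by the second moment of the $F_i$. For the remaining terms, Lemma~\ref{lem:moments}(b) bounds the logarithmic moment generating function of the centered sum at $\pm\lambda$ by $C\lambda^2nd^2$. The set $\Theta$ has a $1/n$-net with at most $\exp(Cd\log n)$ points. The expected maximum of the absolute centered sum over this net is at most $Cd\log n/\lambda+C\lambda nd^2=Cn\omega$. Passing from the net to $\Theta$ costs $O_P(\sqrt d/n)$ after division by $n$. This proves~\eqref{eq:ulln}.

Let $\mathcal B$ be the open ball of radius $n^{-1/6}$ about $\theta_\nu$. We have $d^{3/2}n^{-1/6}\to0$ and $\omega=o(n^{-1/3})$. By (A4), \eqref{eq:Hloc} and~\eqref{eq:ulln}, with probability tending to one,
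\begin{equation}\label{eq:event}
\hat H(\theta)\succeq\tfrac c2I\ \text{ on }\mathcal B,\qquad
\Lambda(\theta)\le\Lambda(\theta_\nu)-\tfrac c2n^{2/3}\ \text{ on }\Theta\setminus\mathcal B .
\end{equation}
The maximizer $\hat\theta$ of $\Lambda$ then lies in $\mathcal B$. It satisfies $T=\tilde H\sqrt n(\hat\theta-\theta_\nu)$, where $\tilde H$ is the average of $\hat H(\cdot)$ on the segment from $\theta_\nu$ to $\hat\theta$. Hence $|\hat\theta-\theta_\nu|=O_P(\sqrt{d/n})$. By~\eqref{eq:Hloc},
\begin{equation}\label{eq:lin}
\sqrt n(\hat\theta-\theta_\nu)=H^{-1}T+O_P(d^{5/2}/\sqrt n).
\end{equation}

\paragraph{Step 2: the pseudo-posterior.}
The density of $z=\sqrt{\kappa n}(\theta-\hat\theta)$ is proportional to
\[
f(z)=\exp[\kappa\{\Lambda(\theta)-\Lambda(\hat\theta)\}]\,p(\theta)/p(\hat\theta),\qquad\theta\in\Theta .
\]
Let $f_0(z)=\exp(-z'Hz/2)$ and $\varrho=\sqrt d\log n$. For $|z|\le\varrho$, Taylor's theorem, \eqref{eq:Hloc} and (A5) give
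\[
|\log f(z)-\log f_0(z)|=O_P(\varepsilon)\ \text{ uniformly},\qquad\varepsilon=d^3\log^3n/\sqrt n .
\]

Two regions remain, and in both the following bounds hold with probability tending to one. If $|z|>\varrho$ and $\theta\in\mathcal B$, then $f(z)\le\exp(-c|z|^2/8)$ by~\eqref{eq:event} and (A5). If $\theta\notin\mathcal B$, then $f(z)\le\exp(-c\kappa n^{2/3}/2+Cd)$ and $|z|\le C\sqrt{\kappa nd}$.

Now $\int f_0\ge C^{-d}$, and $\kappa n^{2/3}/\{d\log(\kappa n)\}\to\infty$ in probability. So the integrals of $(1+|z|)f$ and $(1+|z|)f_0$ over $|z|>\varrho$ are $o_P(n^{-1})\int f_0$. It follows that the law of $z$ is within $O_P(\varepsilon)$ of $\mathcal N(0,H^{-1})$ in total variation, and that its mean has norm $O_P(\varrho\varepsilon)=o_P(d^{-1/4})$. Combining this with~\eqref{eq:lin} and $1/\kappa=O_P(1)$,
\begin{equation}\label{eq:mean}
\sqrt n(\bar\theta-\theta_\nu)=H^{-1}T+o_P(d^{-1/4}).
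\end{equation}
In particular $|\bar\theta-\theta_\nu|=O_P(\sqrt{d/n})$, so $\|\hat H-H\|=O_P(d^2/\sqrt n)=o_P(d^{-1/2})$.

\paragraph{Step 3: the variance estimator.}
Let $\hat J_0$ be $\hat J$ with $\theta_\nu$ in place of $\bar\theta$, and let $\Sigma_h=\sum_{i\in U_h}\pi_i\E V_i^{\otimes2}$. Then
\begin{equation}\label{eq:J0}
\hat J_0=\sum_h\frac{n_h}{n_h-1}\sum_{i\in S_h}V_i^{\otimes2}-\sum_h\frac{T_h^{\otimes2}}{n_h-1},\qquad
J:=\E\hat J_0=\Sigma+\sum_h\frac{\Sigma_h-\Cov(T_h)}{n_h-1}.
\end{equation}
By Lemma~\ref{lem:moments}(a), $\Sigma\preceq J\preceq2\Sigma$.

By the same lemma and~\eqref{eq:fourth}, the first sum in $\hat J_0$ deviates from its mean by $O_P(d/\sqrt n)$ in Frobenius norm. In the second sum, the strata with $n_h>n^{1/3}$ contribute a positive semidefinite matrix of expected trace at most $Cdn^{-1/3}$. For the other strata, use independence and the bound $|T_h|^4\le n_h^3\sum_{i\in S_h}|V_i|^4$. Their contribution has mean squared deviation at most $Cn^{1/3}d^2/n$. Thus $\|\hat J_0-J\|=O_P(dn^{-1/3})$.

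For a unit vector $u$, the quantity $(u'\hat Ju)^{1/2}$ is a seminorm of the vector $\{u'\nabla L_i(\bar\theta)\}_{i\in S}$, bounded by $\sqrt{2/n}$ times its Euclidean norm. Hence, uniformly in $u$,
\[
\big|(u'\hat Ju)^{1/2}-(u'\hat J_0u)^{1/2}\big|\le d\,|\bar\theta-\theta_\nu|\Big(\frac2n\sum_i\delta_iF_i^2\Big)^{1/2}=O_P(d^{3/2}/\sqrt n).
\]
So $\|\hat J-J\|=o_P(d^{-1/2})$. With $\Omega=H^{-1}JH^{-1}$, we obtain $\|\hat\Omega-\Omega\|=o_P(d^{-1/2})$.

\paragraph{Step 4: parts (a) and (b).}
By Step 2 and (G3), the pseudo-posterior law of $\theta-\bar\theta$ is within $o_P(1)$ of $\mathcal N\{0,(\kappa n\hat H)^{-1}\}$ in total variation. The map in~\eqref{eq:adjust} sends this Gaussian law to $\mathcal N(0,\hat\Omega/n)$. Another use of (G3) proves (a).

Apply Theorem~\ref{thm:comparison} to $T$, with $J$ as the dominating matrix. By~\eqref{eq:fourth}, $\tau(b)\le Cd/b^2$. By (A6), we can choose $b$ so that $d^3/b^4\to0$ and $b^4d^7/n\to0$. Then $\Delta(J^{-1/2}T)\le o(1)$. By~\eqref{eq:mean} and Lemma~\ref{lem:perturb}, also $\Delta\{J^{-1/2}H\sqrt n(\bar\theta-\theta_\nu)\}\le o(1)$. Equivalently,
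\begin{equation}\label{eq:cover}
\Prob\{\sqrt n(\theta_\nu-\bar\theta)\in K\}\ge\gamma_\Omega(K)-o(1)\quad\text{uniformly in }K\in\mathcal K .
\end{equation}
Together with (a), this proves (b).

\paragraph{Step 5: part (c).}
Let $\mathsf n$ be the nonrandom seminorm. Choose nonrandom $t=o(d^{-1/2})$ such that $(1-t)\mathsf n\le\hat{\mathsf n}\le(1+t)\mathsf n$ with probability tending to one. Fix $\beta\in(0,1-\alpha)$, and choose $q_\beta$ so that $K=\{\mathsf n\le q_\beta\}$ has $\gamma_\Omega(K)=\beta$. By (a) and (G3),
\[
\Pi^a\{\sqrt n\,\hat{\mathsf n}(\theta^a-\bar\theta)\le(1+t)q_\beta\}\le\gamma_\Omega\Big(\frac{1+t}{1-t}K\Big)+o_P(1)=\beta+o_P(1).
\]
So, with probability tending to one, $\sqrt n\,\hat q\ge(1+t)q_\beta$, and the credible set contains $\bar\theta+K/\sqrt n$. By~\eqref{eq:cover} its asymptotic coverage is at least $\beta$. Now let $\beta\uparrow1-\alpha$.

For the equal-tailed interval of $u'\theta$, take $\mathsf n(x)=|u'x|$. By (a), that interval contains $u'\bar\theta\pm q_\beta/\sqrt n$ with probability tending to one, and the same argument applies. \qed

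\subsection{Proof of Theorem~\ref{thm:necessity} (Necessity of Log-concavity)}
The tilt by $\lambda$ has generating polynomial $g(\lambda_1z_1,\ldots,\lambda_Nz_N)/g(\lambda)$. By~\eqref{eq:hess}, a design is therefore log-concave if and only if each of its tilts satisfies $\Cov(\delta)\preceq\diag(\pi)$. For a design of fixed size, adding a constant to every $a_i$ leaves $\Var(\sum_i\delta_ia_i)$ unchanged, and $\sum_i\pi_ia_i^2$ is smallest when $\sum_i\pi_ia_i=0$. So this matrix inequality is equivalent to the inequality in (ii). Thus (i) and (ii) are equivalent. Theorem~\ref{thm:coverage} shows that (i) implies (iii).

Suppose that (ii) fails. Then some design in $\mathcal D$, of size $n_0$ on $N_0$ units, admits numbers $a_i$ with $\sum_i\pi_ia_i=0$ and
\[
\sigma^2:=\Var\Big(\sum_i\delta_ia_i\Big)>\sum_i\pi_ia_i^2=:\sigma_0^2 .
\]
Form a population from a growing number of copies of this frame, and sample each copy independently as a stratum. Let each unit be its own PSU, with $y_i=\pi_ia_i$. Take $\ell_\theta(y)=-(y-\theta)^2/2$, the uniform prior on $\Theta=[-1,1]$, and $\kappa=1$. Conditions (A2)--(A6) hold, with $\theta_\nu=0$ and $H=1$.

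The pseudo-posterior is a normal law centered at the weighted mean and restricted to $\Theta$, and the restriction is asymptotically negligible. The strata are independent and identically distributed. So the ordinary central limit theorem, the law of large numbers and~\eqref{eq:J0} give
\[
\sqrt n\,\bar\theta\rightsquigarrow\mathcal N\Big(0,\frac{n_0\sigma^2}{N_0^2}\Big),\qquad
\hat\Omega\overset{P}{\to}\frac{n_0\,j}{N_0^2},\qquad
j=\frac{n_0\sigma_0^2-\sigma^2}{n_0-1}<\sigma^2 .
\]
Let $\Phi$ be the standard normal distribution function, and put $z_{\alpha/2}=\Phi^{-1}(1-\alpha/2)$. The coverage of the adjusted equal-tailed interval converges to
\begin{equation}\label{eq:under}
2\Phi\big(z_{\alpha/2}\sqrt j/\sigma\big)-1<1-\alpha .
\end{equation}
Thus (iii) fails. \qed

\end{document}
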